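\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Oc}{\mathcal O}
\newcommand{\bj}{\bar\jmath}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An intermittent dyadic model on a tree]{An intermittent dyadic model on a tree: attraction to the multifractal fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi and Morandin showed that the forced dyadic model on a tree with variable coefficients has a multifractal fixed point, and conjectured that it is an attractor. We prove the conjecture for all coefficients bounded above and below, in the range of scalings that contains the physical one. The attraction is uniform over all initial data of finite energy. It is not always exponential, and we find its optimal exponent.

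When turnover times decrease geometrically along the tree, we also prove convergence in relative error, uniformly over all scales. After a universal time, every solution then has the anomalous scaling exponents of the fixed point and dissipates energy on the same fractal set.
\end{abstract}

\maketitle

\section{Introduction}

Measured scaling exponents of turbulent velocity fields deviate from Kolmogorov's values $\zeta_p=p/3$. The usual explanation is a multiplicative cascade, in which an eddy distributes its energy flux unevenly among smaller eddies \cite{MS}. Such cascades are normally postulated. It is natural to ask whether a deterministic, formally conservative dynamics produces one from arbitrary initial data.

We study this question for the tree model of Katz and Pavlovi\'c \cite{KP}, in the form introduced by Bianchi and Morandin \cite{BM}:
\begin{equation}\label{model}
v_j'=c_jv_{\bj}^2-v_j\sum_{k\in\Oc_j}c_kv_k,\qquad c_j=w_j\lambda^{|j|},\qquad j\in J.
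\end{equation}
Here $J$ is the tree of dyadic subcubes of $[0,1]^d$, with root $o$. A node $j$ has generation $|j|$, parent $\bj$, and a set $\Oc_j$ of $N=2^d$ children. The unknown $v_j$ represents a wavelet coefficient of the velocity. The force enters through the convention $v_{\bar o}\equiv f>0$. We assume that
\begin{equation}\label{hyp}
A^{-1}\le w_j\le A,\qquad w_o=1,\qquad \lambda=2^\alpha,\qquad \alpha>d/2.
\end{equation}
The scaling of the Euler equations is $\alpha=1+d/2$.

The following results are known.
\begin{enumerate}
\item[(a)] For the dyadic chain, in which each node has one child, Cheskidov, Friedlander and Pavlovi\'c \cite{CFP} proved that the Kolmogorov fixed point attracts nonnegative solutions exponentially. The vanishing viscosity limit of the chain is treated in \cite{CF}.
\item[(b)] For the tree with $w_j\equiv1$, Barbato, Bianchi, Flandoli and Morandin \cite{BBFM} found the fixed point and proved that unforced nonnegative solutions lose their energy.
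\item[(c)] For variable $w_j$, Bianchi and Morandin \cite{BM} constructed a unique positive fixed point $u$. When every set of siblings carries the same list of unequal coefficients, they showed that $u$ has strictly concave exponents $\zeta_p$ and dissipates energy on a set of dimension less than $d$.
\end{enumerate}
The results in (c) concern only the fixed point. The introduction of \cite{BM} points out the lack of results on general solutions and conjectures that $u$ is an attractor. To our knowledge this has remained open, even for $w_j\equiv1$. Intermittent fixed points of other tree models are studied in \cite{TCA}, and a solvable intermittent shell model of a different kind is given in \cite{M}.

Let $\tau_j\asymp(\lambda^{|j|}u_j)^{-1}$ be the turnover time of the node $j$. We consider solutions of any sign into which no energy enters from infinitely small scales. They exist for all data in $\ell^2$ and include all the Leray solutions of \cite{BM}. Our results are the following.
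\begin{enumerate}
\item Every solution satisfies $\|v(t)-u\|\le C/t$, with $C$ independent of the solution (Theorem~\ref{t:attr}). This proves the conjecture under \eqref{hyp}.
\item The optimal exponent in a uniform bound $\|v(t)-u\|^2=O(t^{-\kappa})$ is the supremum of the $\kappa\ge2$ with $\sum u_j^2\tau_j^\kappa<\infty$. The fixed point is exponentially stable if and only if $\sup\tau_j<\infty$ (Theorem~\ref{t:rate}).
\item If the $\tau_j$ decrease geometrically along branches, then after a universal time $\sup_j|v_j(t)/u_j-1|\le Ce^{-\gamma t}$ (Theorem~\ref{t:unif}). At each such time, every solution has the exponents $\zeta_p$ of $u$ and an equivalent dissipation measure (Theorem~\ref{t:mf}).
\item Long-time averages of nonnegative viscous solutions recover the structure functions of $u$ as the viscosity vanishes (Theorem~\ref{t:visc}).
\end{enumerate}

From \cite{CFP} we take the observation that the energy of $v-u$ is dissipated by a discrete Dirichlet form, up to a boundary flux whose cubic part has a sign. On the tree, the conductances of this form are the stationary energy fluxes. The form need not have a spectral gap, because some branches may slow down. We compensate with a scale-uniform cubic estimate. It uses a product of neighbouring amplitudes, a device that appears in the blow-up argument of \cite{C}. For (3), we localize the energy inequality to subtrees and iterate in the manner of Campanato's method in regularity theory \cite{G}.

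\subsection*{Notation}
We write $j\le k$ if $k$ equals $j$ or descends from it, and $J_j=\{k:k\ge j\}$. Also $a^-=\max(-a,0)$. The constants $C$, $\gamma>0$ and $B\ge2$ depend only on $d,\alpha,A,f$, unless stated otherwise. They never depend on the solution or the node, and $C,\gamma$ may change from line to line.

\section{Functional setting}

The energy space is $\ell^2=\ell^2(J)$, with norm $\|v\|=(\sum v_j^2)^{1/2}$. For a family $\varphi$ indexed by $J\cup\{\bar o\}$ we put $\nabla\varphi_k=\varphi_k-\varphi_{\bar k}$. The next lemma turns estimates that lose two generations into uniform ones.

\begin{lem}\label{l:iter}
Suppose that $0\le g_n\le Kb^n$ and $g_n\le h+\eps g_{n+2}$ for all $n\ge0$, where $b\ge1$, $h\ge0$ and $0\le\eps b^2\le1/2$. Then $g_n\le2h$ for all $n$.
\end{lem}
\begin{proof}
Iteration gives $g_n\le2h+Kb^n(\eps b^2)^i$ for every $i$.
\end{proof}

\section{Weak solutions}

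\begin{defn}\label{d:sol}
A \emph{solution} is a family of functions $v_j\in C^1([0,\infty))$ satisfying \eqref{model}, such that $\|v(t)\|$ is locally bounded and, for every $T>0$,
\begin{equation}\label{adm}
\lim_{n\to\infty}\int_0^T\sum_{|k|=n}c_kv_{\bar k}^2v_k^-\,dt=0.
\end{equation}
\end{defn}

The quantity $c_kv_{\bar k}^2v_k$ is the energy flux from $\bar k$ to $k$. Indeed,
\begin{equation}\label{en}
\frac12\frac d{dt}\sum_{|j|<n}v_j^2=f^2v_o-\sum_{|k|=n}c_kv_{\bar k}^2v_k.
\end{equation}
Thus \eqref{adm} forbids an influx of energy from infinity. A nonnegative componentwise solution with data in $\ell^2$ satisfies \eqref{adm} trivially, and has locally bounded energy by \eqref{en}. Uniqueness of solutions is neither assumed nor claimed.

\begin{thm}[Global existence]\label{t:ex}
For every $v^0\in\ell^2$ there is a solution with $v(0)=v^0$. It is nonnegative if $v^0$ is. Moreover, every solution satisfies
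\begin{equation}\label{neg}
\int_s^t\sum_{|k|=n}c_kv_{\bar k}^2v_k^-\le\frac12\sum_{|k|\ge n}\big(v_k^-(s)\big)^2,\qquad 0\le s\le t.
\end{equation}
\end{thm}
\begin{proof}
By \eqref{model},
\[
\frac12\frac d{dt}(v_j^-)^2\le-c_jv_{\bj}^2v_j^-+\sum_{k\in\Oc_j}c_kv_j^2v_k^-.
\]
Sum over $n\le|j|\le M$ and integrate. This gives \eqref{neg} with an additional term from generation $M+1$, which vanishes as $M\to\infty$ by \eqref{adm}.

For the Galerkin system, in which $v_k=0$ for $|k|>M$, the additional term is absent, and \eqref{en} gives $\|v(t)\|\le\|v^0\|+f^2t$. Each component is therefore Lipschitz on bounded intervals, uniformly in $M$. A diagonal subsequence converges componentwise and locally uniformly to a family satisfying \eqref{model}, the energy bound, and \eqref{neg} with $s=0$. The last property implies \eqref{adm}. Nonnegativity is preserved because $v_j'\ge-v_j\sum_{k\in\Oc_j}c_kv_k$.
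\end{proof}

\section{Fixed point}

We first recall the fixed point of \cite{BM}. A positive family $u$ with $u_{\bar o}=f$ is stationary exactly when the ratios $r_j=u_j/u_{\bj}$ satisfy
\begin{equation}\label{rec}
r_j=\Big(\frac{w_j}{\lambda\sum_{k\in\Oc_j}w_kr_k}\Big)^{1/2}.
\end{equation}
In the variables $\log r_j$, the right side is a contraction of $\ell^\infty(J)$ with constant $1/2$. Let $u$ correspond to its fixed point. Define the stationary fluxes and turnover times by
\[
F_j=c_ju_{\bj}^2u_j,\qquad \tau_j=u_j^2/F_j.
\]
Since the $r_j$ are bounded above and below,
\begin{equation}\label{F}
F_j=\sum_{k\in\Oc_j}F_k,\qquad F_j\asymp\lambda^{|j|}u_j^3,\qquad u_j^2\tau_j^2\asymp\lambda^{-2|j|}.
\end{equation}
Each of $u,F,\tau$ changes by a factor in $[B^{-1},B]$ from a node to a child. Put $\eta=(N/\lambda^2)^{1/3}$, so that $\eta<1$. H\"older's inequality and \eqref{F} give
\begin{equation}\label{tail}
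\sum_{k\ge j,\ |k|=|j|+n}u_k^2\le CN^{n/3}\big(\lambda^{-|j|-n}F_j\big)^{2/3}\le C\eta^nu_j^2.
\end{equation}
In particular $u\in\ell^2$.

We use the averages
\[
\hat\varphi_k=\sum_{l\in\Oc_k}\frac{F_l}{F_k}\varphi_l,\qquad \av{\varphi_k}_n=\sum_{|k|=n}F_k\varphi_k.
\]
They satisfy $\av{1}_n=F_o$, $\av{\varphi_{\bar k}}_{n+1}=\av{\varphi_k}_n$ and $\av{\hat\varphi_k}_n=\av{\varphi_k}_{n+1}$. For a solution $v$ let $y_k=v_k/u_k$. Then $y_{\bar o}=1$ and
\begin{equation}\label{y}
\tau_ky_k'=y_{\bar k}^2-y_k\hat y_k.
\end{equation}

\begin{lem}\label{l:poin}
Let $P\subset J_j$ contain, with each node, all its ancestors in $J_j$. If $\tau_k\le T$ on $P$, then
\[
\sum_{k\in P}u_k^2(\varphi_k-\varphi_{\bj})^2\le CT\sum_{k\in P}F_k(\nabla\varphi_k)^2.
\]
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality,
\[
(\varphi_k-\varphi_{\bj})^2\le C\sum_{j\le l\le k}\eta^{-(|k|-|l|)/2}(\nabla\varphi_l)^2.
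\]
Multiply by $u_k^2$, sum over $k\in P$, and use \eqref{tail} and $u_l^2=\tau_lF_l$.
\end{proof}

\begin{lem}\label{l:id}
Let $m(t)>0$ be of class $C^1$, and put $x_k=y_k-m$. Let $Q_k=Q(y_{\bar k},y_k)$, where
\[
Q(a,b)=2b(a-m)^2+m(b-m)^2-m(b-a)^2.
\]
Then
\begin{equation}\label{id}
(u_k^2x_k^2)'+mF_k(\nabla y_k)^2=F_kQ_k-\sum_{l\in\Oc_k}F_lQ_l-2m'u_k^2x_k.
\end{equation}
Moreover $Q(m,b)=0$ and, with an absolute constant $C$,
\begin{equation}\label{Q}
Q(a,b)\ge|b|(a-m)^2+\frac m2(b-m)^2-C\big(m(b-a)^2+a^2b^-\big).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{y} and \eqref{F},
\[
(u_k^2x_k^2)'=2F_k(y_{\bar k}^2-m^2)x_k-2\sum_{l\in\Oc_k}F_lx_k(y_ky_l-m^2)-2m'u_k^2x_k.
\]
Now \eqref{id} follows from the identities
\begin{align*}
2(a^2-m^2)(b-m)&=Q+m(b-m)^2-m(b-a)^2,\\
2(a-m)(ab-m^2)&=Q+m(a-m)^2.
\end{align*}

Inequality \eqref{Q} is immediate for $b\ge0$. For $b<0$ we must absorb $3|b|(a-m)^2\le6a^2|b|+6m^2|b|$. Since $b^2\le(b-a)^2+2|ab|$,
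\[
6m^2|b|\le\frac{m^3}4+36mb^2\le\frac{m^3}4+m^2|b|+36m(b-a)^2+36^2a^2|b|.
\]
Finally, $m^3/4+m^2|b|\le\frac m2(b-m)^2$.
\end{proof}

Set
\[
H(t)=\|v(t)-u\|^2,\qquad D(t)=\sum_{k\in J}F_k(\nabla y_k)^2.
\]
Take $m=1$ in \eqref{id} and sum over $|k|<n$. As $Q_o=0$, we get
\begin{equation}\label{trunc}
\int_s^t\Big(\sum_{i<n}\av{(\nabla y_k)^2}_i+\av{Q_k}_n\Big)\le H(s).
\end{equation}

\begin{lem}\label{l:D}
For every solution, $D$ is locally integrable on $[0,\infty)$.
\end{lem}
\begin{proof}
Fix $T$. In this proof $K$ may depend on $T$ and on the solution, but not on $n$. By \eqref{en} and \eqref{adm},
\[
\int_0^T\av{y_{\bar k}^2|y_k|}_n\le K.
\]
Let $g_n=\int_0^T\av{y_k^2}_n$. The energy bound gives $g_n\le KB^{2n}$. By \eqref{y},
\[
\frac d{dt}\sum_{|k|=n+1}u_kv_k=\av{y_k^2}_n-\av{y_{\bar k}y_k}_{n+2}.
\]
The sum on the left is bounded by $\|u\|\|v\|$. Since $|ab|\le a^2|b|+\eps b^2+1/(4\eps)$, integration gives $g_n\le K_\eps+\eps g_{n+2}$. By Lemma~\ref{l:iter}, $g_n$ is bounded. Hence $\int_0^T\av{(\nabla y_k)^2}_n\le K$, and \eqref{Q} gives $\int_0^T\av{Q_k}_n\ge-K$. Let $n\to\infty$ in \eqref{trunc}.
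\end{proof}

\begin{thm}[Relative energy inequality]\label{t:rel}
Every solution satisfies
\begin{equation}\label{rel}
H(t)+\int_s^tD\le H(s),\qquad 0\le s\le t.
\end{equation}
More generally, let $j\in J$ and suppose that $m=y_{\bj}$ is positive on $[s,t]$. Put
\[
H_j=\sum_{k\ge j}u_k^2(y_k-m)^2,\qquad D_j=\sum_{k\ge j}F_k(\nabla y_k)^2.
\]
Then
\begin{equation}\label{loc}
H_j(t)+\int_s^tmD_j\le H_j(s)+Cu_j\int_s^t|m'|H_j^{1/2}.
\end{equation}
\end{thm}
\begin{proof}
Sum \eqref{id} over $k\ge j$, $|k|<n$, and integrate. The incoming term $Q_j$ vanishes by the choice of $m$. By \eqref{Q}, the contribution of generation $n$ is at most
\[
C\int_s^t\av{m(\nabla y_k)^2+y_{\bar k}^2y_k^-}_n.
\]
This tends to zero by Lemma~\ref{l:D} and \eqref{adm}. The term containing $m'$ is estimated by the Cauchy--Schwarz inequality and \eqref{tail}. This proves \eqref{loc}, and \eqref{rel} is the case $j=o$.
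\end{proof}

The following estimate supplies coercivity on branches where $\tau_j$ is large.

\begin{lem}\label{l:cub}
Let $x_k=y_k-1$. For all $n\ge0$ and $s\ge0$,
\[
\int_s^\infty\av{|x_k|^3}_n\le CH(s).
\]
\end{lem}
\begin{proof}
Fix $t>s$. Combine \eqref{trunc} and \eqref{Q} with \eqref{rel} and \eqref{neg}, noting that $v_k^-\le|v_k-u_k|$. This bounds $\int_s^t\av{|y_k|x_{\bar k}^2+x_k^2}_n$ by $CH(s)$. Since $|x_k|\le|y_k|+1$ and $x_{\bar o}=0$,
\begin{equation}\label{mixed}
\int_s^t\av{x_{\bar k}^2|x_k|+x_k^2}_n\le CH(s)\qquad\text{for all }n.
\end{equation}

The function $\Psi(a,b)=a^2b/\sqrt{a^2+b^2}$, extended by $\Psi(0,0)=0$, is $C^1$. It satisfies $\partial_b\Psi=a^4(a^2+b^2)^{-3/2}$, and therefore
\[
|\Psi|\le a^2,\qquad |\partial_a\Psi|+|\partial_b\Psi|\le3|a|,\qquad |a|^3\le a^2|b|+3a^2\partial_b\Psi.
\]
Let $|k|=n+1$ and $j=\bar k$. Differentiate $\Psi(x_j,x_k)$ using
\[
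\tau_kx_k'=x_{\bar k}^2+2x_{\bar k}-x_k-\hat x_k-x_k\hat x_k,
\]
the same equation at $j$, and $\tau_k\le B\tau_j$. We obtain
\begin{multline*}
F_k|x_j|^3\le3u_k^2\frac d{dt}\Psi(x_j,x_k)+CF_k|x_j||x_k||\hat x_k|\\
+CF_k\Big(x_j^2|x_k|+x_j^2|\hat x_j|+x_{\bj}^2|x_j|
+x_{\bj}^2+x_j^2+x_k^2+\hat x_j^2+\hat x_k^2\Big).
\end{multline*}
Sum over $|k|=n+1$ and integrate over $[s,t]$. The derivative contributes at most $C(H(s)+H(t))\le CH(s)$. The second line contributes at most $CH(s)$, by \eqref{mixed} and Jensen's inequality. For $l\in\Oc_k$ we have
\begin{align*}
|x_jx_kx_l|&=(x_j^2|x_k|)^{1/2}(x_k^2|x_l|)^{1/4}(|x_l|^3)^{1/4}\\
&\le C_\eps\big(x_j^2|x_k|+x_k^2|x_l|\big)+\eps|x_l|^3.
\end{align*}
Thus $g_n=\int_s^t\av{|x_k|^3}_n$ satisfies $g_n\le C_\eps H(s)+\eps g_{n+2}$ for every $\eps>0$. Also $g_n\le KB^{3n}$, where $K$ depends on the solution and on $t$. Lemma~\ref{l:iter} with $\eps=B^{-6}/2$ gives a bound independent of $K$. Let $t\to\infty$.
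\end{proof}

\section{Global attractor}

For $P\subset J$ let $P_n=\{j\in P:|j|=n\}$ and
\[
\Sigma(P)=\sum_{n\ge0}\big(\lambda^{-2n}\,\#P_n\big)^{1/3}.
\]
By H\"older's inequality and \eqref{F},
\[
\sum_{j\in P_n}(v_j-u_j)^2\le C\big(\lambda^{-2n}\,\#P_n\big)^{1/3}\av{|x_k|^3}_n^{2/3}.
\]
Integrating in time and using Lemma~\ref{l:cub}, we find
\begin{equation}\label{slow}
\int_t^{2t}\sum_{j\in P}(v_j-u_j)^2\le C\,\Sigma(P)\,t^{1/3}H(t)^{2/3}.
\end{equation}

\begin{thm}\label{t:attr}
Every solution satisfies $\|v(t)-u\|\le C/t$ for all $t>0$. In particular, $\{u\}$ is the strong global attractor, and it attracts all of $\ell^2$ uniformly.
\end{thm}
\begin{proof}
We have $\Sigma(J)=\sum\eta^n<\infty$, and $H$ is nonincreasing. By \eqref{slow}, the function $h(t)=t^2H(t)$ satisfies $h(2t)\le C_1h(t)^{2/3}$. So the bound $h\le C_1^3$ propagates from $t$ to $2t$. It holds for small $t$, because $h(t)\le t^2H(0)$.
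\end{proof}

\begin{rem}
Condition \eqref{adm} cannot be replaced by the global energy inequality. Suppose that $k\in\Oc_o$ has $\pi=F_k/F_o<1/2$; such a child exists if $d\ge2$. Put $m=(1-2\pi)^{-1/2}$, and let $y=-m$ on $J_k$ and $y=m$ on $J\setminus J_k$. This is a second stationary solution of \eqref{y} with finite energy. It satisfies the global energy inequality, since $v_o>0$.
\end{rem}

We now determine the rate. Let
\[
\Omega(t)=\sup_v\|v(t)-u\|^2,\qquad
\kappa_*=\sup\Big\{\kappa\ge2:\sum_ju_j^2\tau_j^\kappa<\infty\Big\},
\]
where the first supremum is over all solutions. The series converges for $\kappa=2$ by \eqref{F}.

\begin{lem}\label{l:low}
There is $\delta_0>0$ with the following property. Let $P$ be a set of nodes of one generation, with $\tau_j\ge T$ on $P$. Let $v$ be a solution with $v_j(0)=0$ on $P$ and $v_j(0)=u_j$ elsewhere. Then, with $R=H(0)=\sum_{P}u_j^2$,
\[
\sum_{j\in P}u_j^2y_j(\delta_0T)\le R/2,\qquad H(\delta_0T)\ge R/4.
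\]
\end{lem}
\begin{proof}
The solution is nonnegative, so $(u_j^2y_j)'\le2F_j+2F_jx_{\bj}^2$. Also $\sum_PF_j\le R/T$. By H\"older's inequality and Lemma~\ref{l:cub},
\[
\sum_{j\in P}u_j^2y_j(\delta T)\le2\delta R+2(\delta R)^{1/3}(CR)^{2/3}.
\]
This gives the first bound for small $\delta$. The second follows from the Cauchy--Schwarz inequality applied to $\sum_Pu_j^2(1-y_j)\ge R/2$.
\end{proof}

\begin{thm}\label{t:rate}
\begin{enumerate}
\item[(a)] $\sup\{\kappa:\Omega(t)=O(t^{-\kappa})\text{ as }t\to\infty\}=\kappa_*$.
\item[(b)] An estimate $H(t)\le Ce^{-\gamma t}H(0)$ holds for all solutions, for some $C$ and $\gamma>0$, if and only if $\sup_j\tau_j<\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Theorem~\ref{t:attr} covers $\kappa=2$. Let $2<\kappa<\kappa_1<\kappa_*$. In this proof constants may depend on these exponents and on the corresponding series. For $T>0$ let
\[
P=\{k:\tau_l>T\text{ for some }l\le k\}.
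\]
Since $N<\lambda^2$, \eqref{F} gives
\[
\lambda^{-2n}\,\#P_n\le\sum_{\tau_l>T}\lambda^{-2|l|}\le CT^{2-\kappa_1}.
\]
Also $\lambda^{-2n}\#P_n\le\eta^{3n}$. A geometric mean of these two bounds yields $\Sigma(P)\le CT^{(2-\kappa)/3}$. Use \eqref{slow} on $P$, and Lemma~\ref{l:poin} with \eqref{rel} on $J\setminus P$:
\[
tH(2t)\le CTH(t)+Ct^{1/3}T^{(2-\kappa)/3}H(t)^{2/3}.
\]
With $T=\delta t$, Young's inequality gives
\[
H(2t)\le C\delta H(t)+C_\delta t^{-\kappa}.
\]
Choose $\delta$ with $2^\kappa C\delta\le1/2$, and iterate from $H(1)\le C$. We conclude that $\Omega(t)=O(t^{-\kappa})$.

Conversely, suppose that $\Omega(t)=O(t^{-\kappa})$ with $\kappa>2$. By Lemma~\ref{l:low} and \eqref{F}, for all $i,n\ge0$,
\[
\sum_{|j|=n,\ 2^i\le\tau_j<2^{i+1}}u_j^2\le C\min\big(2^{-\kappa i},\ \eta^{3n}2^{-2i}\big).
\]
Taking a geometric mean and summing over $i$ and $n$ shows that $\sum u_j^2\tau_j^{\kappa'}<\infty$ for $2\le\kappa'<\kappa$. The nodes with $\tau_j<1$ contribute at most $\|u\|^2$. Hence $\kappa\le\kappa_*$.

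(b) If $T=\sup\tau_j<\infty$, Lemma~\ref{l:poin} gives $H\le CTD$, and \eqref{rel} gives exponential decay. Conversely, Lemma~\ref{l:low} with $P=\{j\}$ provides a solution with $H(\delta_0\tau_j)\ge H(0)/4>0$. An exponential estimate therefore bounds $\tau_j$.
\end{proof}

\section{Attraction at every scale}

Convergence in $\ell^2$ does not determine the scaling exponents of $v(t)$ at any finite time. To control all generations at once, we assume in this section that, for some $C_0$ and $\theta<1$,
\begin{equation}\label{acc}
\tau_k\le C_0\theta^{|k|-|l|}\tau_l\qquad\text{whenever }l\le k.
\end{equation}
Constants may now depend on $C_0$ and $\theta$.

When working in a subtree $J_j$, we divide all amplitudes $u_k$ by $u_j$, all fluxes by $F_j$, and time by $\tau_j$. Equation \eqref{y} is unchanged, and $u_j=F_j=\tau_j=1$. The \emph{depth} of $k\in J_j$ is $|k|-|j|$.

We start with a linear estimate that is uniform in the depth.

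\begin{lem}\label{l:lin}
Normalize $\tau_j=1$, and fix $m\in[1/2,2]$ and $M\ge1$. On the nodes of depth at most $M$, let $\xi$ solve
\begin{equation}\label{lin}
\tau_k\xi_k'=m(2\xi_{\bar k}-\xi_k-\hat\xi_k),\qquad \xi_k(0)=0,
\end{equation}
with the convention $\hat\xi_k=\xi_k$ at depth $M$. Suppose that $\xi_{\bj}=g\in C^1$ and $g(0)=0$. Then
\[
|\xi_k'(t)|\le C\|g'\|_{L^2(0,t)},
\]
with $C$ independent of $k$ and $M$.
\end{lem}
\begin{proof}
Under the Laplace transform, the transfer function from $g$ to $\xi_k$ is $G_k(z)=\prod_{j\le l\le k}\rho_l(z)$, where
\[
\rho_l=\frac2{1+z\tau_l/m+\hat\rho_l},\qquad \hat\rho_l=1\ \text{ at depth }M.
\]
Let $\operatorname{Re}z\ge0$. By induction from depth $M$ upwards, $\operatorname{Re}\rho_l>0$ and the denominator has real part at least $1$. Hence $|\rho_l|\le2$ and
\[
|\rho_l-1|\le2|z|\tau_l+|\hat\rho_l-1|.
\]
Iterating and using \eqref{acc} gives $|\rho_l-1|\le C|z|\tau_l$. On the other hand, if $|z|\tau_l\ge12$, then $|\rho_l|\le8/(|z|\tau_l)\le1$.

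The first factor of $G_k$ thus satisfies $|\rho_j|\le C/(1+|z|)$. The subsequent factors have modulus at most $1$ until we reach a node with $|z|\tau_l<12$. From that node on, the sum of the $|z|\tau_l$ is bounded by \eqref{acc}, so the product of the remaining factors is bounded. Therefore $|G_k(z)|\le C/(1+|z|)$ for $\operatorname{Re}z\ge0$.

It follows that the rational function $G_k$ is the Laplace transform of a kernel $h_k$, and $\|h_k\|_{L^2(0,\infty)}\le C$ by Plancherel's theorem. Since $\xi_k'=h_k*g'$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The next lemma shows that slow variation at a node improves as it passes to the descendants.

\begin{lem}\label{l:imp}
There are $L\in\mathbb N$, $\eps_0>0$ and $C$ with the following property. Let $i\in J$ and $0<\eps\le\eps_0$, and suppose that
\[
1/2\le y_i\le2,\qquad \tau_i|y_i'|\le\eps\qquad\text{on }[s,\infty).
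\]
Put $E=u_i^{-2}\sum_{k>i}u_k^2(y_k(s)-y_i(s))^2$. Then, for $t\ge s+C\tau_i\log(2+E/\eps^2)$ and $k>i$,
\[
|y_k-y_i|\le C\eps\quad\text{if }|k|\le|i|+L,\qquad
\tau_k|y_k'|\le\eps/2\quad\text{if }|k|=|i|+L.
\]
\end{lem}
\begin{proof}
Fix a child $j$ of $i$ and normalize in $J_j$, so that $|y_i'|\le C\eps$. We will choose parameters $L$, $K\ge1$ and $M_0\ge L$. Until then $C,\gamma$ are independent of them, while $C'$ may depend on them.

\emph{Step 1: the subtree follows its parent.} Lemma~\ref{l:poin} and \eqref{acc} give $H_j\le CD_j$. By \eqref{loc} and Young's inequality,
\[
H_j(t_2)+\frac14\int_{t_1}^{t_2}D_j\le H_j(t_1)+C\eps^2(t_2-t_1),\qquad s\le t_1\le t_2.
\]
Gronwall's inequality gives $H_j(t)\le CEe^{-\gamma(t-s)}+C\eps^2$. So for $t_0\ge s+C\log(2+E/\eps^2)$,
\begin{equation}\label{win}
\sup_{t\ge t_0}H_j(t)\le C\eps^2,\qquad \int_{t_0}^{t_0+K}D_j\le CK\eps^2.
\end{equation}
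The first bound gives $|y_k-y_i|\le CB^L\eps$ at depth less than $L$.

\emph{Step 2: linear approximation.} Translate time so that $t_0=0$. Put $m=y_i(0)$ and $x_k=y_k-m$. On $[0,K]$ we have $|x_k|\le C'\eps$ for $k=i$ and at depth at most $2M_0$. Let $\Delta_M$ be the part of $D_j$ coming from depth $M+1$. By \eqref{win}, we can choose $M\in[M_0,2M_0)$ with
\[
\int_0^K\Delta_M\le CK\eps^2/M_0.
\]
Let $\xi$ solve \eqref{lin} with $g=x_i$, and put $e=x-\xi$. Then $e_i=0$. With the convention $\hat e_k=e_k$ at depth $M$,
\begin{equation}\label{err}
\tau_ke_k'=m(2e_{\bar k}-e_k-\hat e_k)+q_k-m\mathbf 1_{\{\text{depth }M\}}(\hat x_k-x_k),
\end{equation}
where $q_k=x_{\bar k}^2-x_k\hat x_k$ satisfies $|q_k|\le C'\eps^2$.

Let $W=\sum u_k^2e_k^2$, summed over depth at most $M$, and let $Z$ be the sum of $F_ke_k^2$ over depth $M$. By the first identity in \eqref{F},
\[
2\sum F_ke_k(2e_{\bar k}-e_k-\hat e_k)=-\sum F_k(\nabla e_k)^2-3Z.
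\]
By Jensen's inequality, the last term in \eqref{err} contributes at most $mZ+m\Delta_M$ to $W'$. The terms $q_k$ contribute at most $C'\eps^2W^{1/2}$. Lemma~\ref{l:poin} now yields
\[
W'\le-\gamma W+2\Delta_M+C'\eps^4.
\]
Since $W(0)\le C\eps^2$,
\begin{equation}\label{W}
W(K)\le\eps^2\big(Ce^{-\gamma K}+CK/M_0+C'\eps^2\big).
\end{equation}

\emph{Step 3: choice of parameters.} Let $k$ have depth $L-1$. By Lemma~\ref{l:lin} and \eqref{acc},
\[
\tau_k|\xi_k'(K)|\le C\theta^LK^{1/2}\eps.
\]
By \eqref{err}, $\tau_k|e_k'|\le CB^LW^{1/2}+C'\eps^2$. Together with \eqref{W}, this gives
\[
\eps^{-1}\tau_k|y_k'(K)|\le C\theta^LK^{1/2}+CB^Le^{-\gamma K/2}+CB^L(K/M_0)^{1/2}+C'\eps.
\]
Take $K=L^2$, with $L$ so large that the first two terms sum to at most $1/6$. Then choose $M_0$, and finally $\eps_0$, so that each remaining term is at most $1/6$. Since $t_0$ was arbitrary, the lemma follows after enlarging $C$.
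\end{proof}

\begin{thm}\label{t:unif}
Assume \eqref{acc}. There are $T_*,C,\gamma>0$ and $\sigma<1$ such that every solution satisfies, for $t\ge T_*$,
\[
|\nabla y_k(t)|\le Ce^{-\gamma t}\sigma^{|k|}\quad(k\in J),\qquad
\sup_{k\in J}\Big|\frac{v_k(t)}{u_k}-1\Big|\le Ce^{-\gamma t}.
\]
\end{thm}
\begin{proof}
By Theorems~\ref{t:attr} and \ref{t:rate}(b), $H(t)\le Ce^{-\gamma t}$ for $t\ge1$. So for small $\eps$ there is $s_0=C\log(1/\eps)\ge1$ such that $|y_o-1|\le\eps$ and $\tau_o|y_o'|\le\eps$ on $[s_0,\infty)$.

Suppose that, on $[s_n,\infty)$, all nodes $i$ of generation $nL$ satisfy
\[
1/2\le y_i\le2,\qquad \tau_i|y_i'|\le2^{-n}\eps.
\]
The uniform energy bound for $t\ge1$ gives $E\le CB^{2nL}$ in Lemma~\ref{l:imp}. Also $\tau_i\le C\theta^{nL}$. Apply that lemma with $2^{-n}\eps$ in place of $\eps$, and put
\[
s_{n+1}=s_n+C\theta^{nL}\big(n+\log(1/\eps)\big).
\]
On $[s_{n+1},\infty)$ we obtain the derivative bound at generation $(n+1)L$, together with
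\[
|\nabla y_k|\le C2^{-n}\eps\qquad\text{for }nL<|k|\le(n+1)L.
\]
Summing these bounds along a branch gives $|y_k-1|\le C\eps$, with $C$ independent of $n$. For small $\eps$ this is at most $1/2$, and the induction continues.

The waiting times are summable: $\sup_ns_n\le C_2\log(1/\eps)$. For large $t$ take $\eps=e^{-t/C_2}$. The theorem follows with $\sigma=2^{-1/L}$.
\end{proof}

Some condition on the turnover times is necessary. If $\sup\tau_j=\infty$, Lemma~\ref{l:low} gives solutions with $y_j(\delta_0\tau_j)\le1/2$ at arbitrarily large times, so the conclusion of Theorem~\ref{t:unif} fails.

\section{Intermittency and anomalous dissipation}

For $p>0$, define the wavelet structure functions by
\[
S_p(n;v)=N^{-n}\sum_{|j|=n}\big|N^{n/2}v_j\big|^p.
\]
Their decay exponents, truncated at $p$, are the structure function exponents used in \cite{BM}. Let $\partial J_j$ be the set of infinite branches through $j$. By \eqref{F}, there is a measure $\mu$ on $\partial J=\partial J_o$ with $\mu(\partial J_j)=F_j$. It describes where the fixed point dissipates energy.

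\begin{thm}\label{t:mf}
Assume \eqref{acc}. There is $T_*$ such that the following hold for every solution and every $t\ge T_*$.
\begin{enumerate}
\item[(a)] $2^{-p}S_p(n;u)\le S_p(n;v(t))\le2^pS_p(n;u)$ for all $n\ge0$ and $p>0$.
\item[(b)] There is a continuous function $Y(t,\cdot):\partial J\to[1/2,2]$, with $|Y-1|\le Ce^{-\gamma t}$, such that
\[
\frac12\frac d{dt}\sum_{k\ge j}v_k^2=c_jv_{\bj}^2v_j-\int_{\partial J_j}Y^3\,d\mu\qquad\text{for all }j\in J.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Enlarge $T_*$ in Theorem~\ref{t:unif} so that $1/2\le y_k\le2$. This gives (a). By the same theorem, $y_k$ converges along branches to a limit $Y$, uniformly in the branch and in $t\ge T_*$. The energy balance for $\{k\ge j:|k|<n\}$ has outgoing flux
\[
\sum_{k\ge j,\ |k|=n}F_ky_{\bar k}^2y_k.
\]
This converges uniformly in time to $\int_{\partial J_j}Y^3\,d\mu$, which gives (b).
\end{proof}

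We make these results explicit for the repeated coefficients model of \cite{BM}, in which every set of siblings carries the same coefficients $\beta_1,\dots,\beta_N$. Put
\[
\pi_i=\frac{\beta_i^{3/2}}{\beta_1^{3/2}+\dots+\beta_N^{3/2}}.
\]
By \eqref{rec}, on passing to a child with coefficient $\beta_i$, the quantities $F$, $u$ and $\tau$ are multiplied by
\[
\pi_i,\qquad(\pi_i/\lambda)^{1/3},\qquad(\lambda^2\pi_i)^{-1/3},
\]
respectively. As computed in \cite{BM}, $S_p(n;u)$ is then a constant multiple of $2^{-n\zeta_p}$, where
\[
\zeta_p=\frac p3\Big(\alpha-\frac d2\Big)-\log_2\Big(\frac1N\sum_i(N\pi_i)^{p/3}\Big).
\]
The measure $\mu/F_o$ is the multinomial cascade with weights $\pi_i$. Viewed on $[0,1]^d$, it has Hausdorff dimension $-\sum\pi_i\log_2\pi_i$. Unless all $\beta_i$ are equal, this dimension is less than $d$ and $\zeta_p$ is strictly concave.

There are three regimes.
\begin{enumerate}
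\item If $\lambda^2\min\pi_i>1$, then \eqref{acc} holds. For $t\ge T_*$, every solution has exactly the exponents $\zeta_p$, and its dissipation measure is equivalent to $\mu$.
\item If $\lambda^2\min\pi_i=1$, attraction in $\ell^2$ is still exponential. We do not decide convergence in relative error in this borderline case.
\item If $\lambda^2\min\pi_i<1$, the uniform rate of attraction is algebraic. Its exponent $\kappa_*$ is the unique root in $(2,\infty)$ of
\[
\sum_i(\lambda^2\pi_i)^{(2-\kappa)/3}=\lambda^2.
\]
\end{enumerate}
For $d=3$ and $\alpha=5/2$, the first regime is $\min\pi_i>1/32$. It includes the choice of four weights $0.7/4$ and four weights $0.3/4$. In that case every solution acquires the exponents
\[
\zeta_p=1-\log_2\big(0.7^{p/3}+0.3^{p/3}\big)
\]
of the Meneveau--Sreenivasan model \cite{MS}.

Finally, we consider the order of limits customary in turbulence: first $t\to\infty$, then $\nu\to0$, then $n\to\infty$. Here \eqref{acc} is not needed.

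\begin{thm}\label{t:visc}
Add $-\nu4^{|j|}v_j$ to the right side of \eqref{model}. For each $j\in J$,
\[
\lim_{\nu\to0}\ \sup_{v^\nu}\ \limsup_{t\to\infty}|v_j^\nu(t)-u_j|=0,
\]
where the supremum is over nonnegative componentwise solutions with data in $\ell^2$. Consequently, as $\nu\to0$, the upper and lower long-time averages of $S_p(n;v^\nu)$ tend to $S_p(n;u)$, and those of the injected power $f^2v_o^\nu$ tend to $F_o>0$.
\end{thm}
\begin{proof}
We first bound the energy uniformly in $\nu$. Write $v=v^\nu$ and $\Lambda=1+\|v(s)\|^2$. The viscous version of \eqref{en} gives $\|v(t)\|\le\|v(s)\|+f^2(t-s)$ and, for all $n$,
\[
\int_s^{s+1}\Big(\av{y_{\bar k}^2y_k}_n+\nu\sum_k4^{|k|}v_k^2\Big)\le C\Lambda.
\]
Repeat the proof of Lemma~\ref{l:cub} with $\Psi(y_{\bar k},y_k)$, using this bound in place of \eqref{mixed}. The quadratic terms are now absent. The only new terms are at most $C\nu4^{|k|}(v_{\bar k}^2+v_k^2)$. Thus $\int_s^{s+1}\av{y_k^3}_n\le C\Lambda$.

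As in \eqref{slow}, it follows that $\int_s^{s+1}\|v\|^2\le C\Lambda^{2/3}$. Together with the growth bound on $\|v\|$, this gives
\[
\|v(s+1)\|^2\le C\big(1+\|v(s)\|^2\big)^{2/3}.
\]
Hence $\limsup_{t\to\infty}\|v(t)\|\le C$, independently of $\nu$ and of the data.

Suppose that the theorem fails, and fix $T>0$. Then there are $\delta>0$ independent of $T$, viscosities $\nu_i\to0$, solutions $v^i$ and times $t_i\ge T$ such that
\[
|v_j^i(t_i)-u_j|\ge\delta,\qquad \|v^i(t)\|\le C\quad\text{for }t\ge t_i-T.
\]
A subsequence of $v^i(t_i-T+\cdot)$ converges componentwise and locally uniformly to a nonnegative solution of \eqref{model}. Theorem~\ref{t:attr} gives $\delta\le C/T$, which is false for large $T$. The last assertion follows because each of the quantities involves only finitely many components.
\end{proof}

\end{document}
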